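\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand*{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{introdef}[introtheorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathrm{C}^*}
\newcommand{\T}{\mathcal T}
\newcommand{\Oinf}{\mathcal O_\infty}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\KK}{\operatorname{KK}}

\title{Purely infinite inclusions and real rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
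Let $A\subseteq B$ be an inclusion of $\C$-algebras, with $A$ separable, such that the nonzero positive elements of $A$ are full and properly infinite in $B$. We prove that the inclusion is asymptotically unitarily equivalent to a map which factors through a simple purely infinite $\C$-algebra. This removes exactness, nuclearity and $\Oinf$-stability from a theorem of Gabe and Neagu. An intermediate algebra of real rank zero need not exist, even when $A=C([0,1])$. For several classes of purely infinite inclusions which are not full, we characterise real rank zero by ideals and $K$-theory.
\end{abstract}

\maketitle

\section*{Introduction}

A $\C$-algebra has real rank zero, in the sense of Brown and Pedersen (\cite{BP}), if its self-adjoint elements can be approximated by ones with finite spectrum. Gabe and Neagu (\cite{GN}) made this a property of inclusions: $A\subseteq B$ has \emph{real rank zero} if $\overline{aBa}$ has an approximate unit of projections for every $a\in A_+$. Any inclusion which approximately factors through a $\C$-algebra of real rank zero has this property, and they asked whether the converse holds. Bell (\cite{Bell}) recently showed that in general it does not.

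The main source of examples in \cite{GN} is a relative form of Zhang's theorem that simple purely infinite $\C$-algebras have real rank zero (\cite{Zhang}). It concerns the following inclusions.

\begin{introdef}
An inclusion $A\subseteq B$ is \emph{purely infinite} if each nonzero $a\in A_+$ is properly infinite in $B$. It is \emph{full} if each nonzero $a\in A_+$ is full in $B$.
\end{introdef}

All full purely infinite inclusions have real rank zero (\cite[Theorem 5.1]{GN}). An approximate factorisation is obtained in \cite[Theorem 5.5]{GN} when, in addition, $A$ is separable and exact, $B$ is $\sigma$-unital, and the inclusion is nuclear and $\Oinf$-stable. These hypotheses are those of the classification theorem of \cite{Gabe}, on which the proof rests. Our main result keeps only the separability of $A$.

\begin{introtheorem}[see Proposition \ref{prop:T} and Theorem \ref{thm:main}]\label{intro:main}
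Every nonzero separable $\C$-algebra $A$ is contained in a separable, simple, purely infinite $\C$-algebra $\T$ with the following property. For any full purely infinite inclusion $A\subseteq B$, there are an embedding $\Phi\colon\T\to B$ and a norm-continuous path $(u_t)_{t\geq1}$ of unitaries in the unitisation of $B$, with $u_1=1$, such that
\[
\Phi(a)=\lim_{t\to\infty}u_tau_t^*\qquad(a\in A).
\]
Moreover, $A\subseteq\T$ is a $\KK$-equivalence, and $\T$ is exact, respectively nuclear, whenever $A$ is.
\end{introtheorem}

So the factorisation question has a positive answer for every inclusion with separable domain covered by the relative Zhang theorem, and one algebra serves for all codomains. There is also a converse, which needs no separability: an inclusion $A\subseteq B$ is full and purely infinite exactly when finite subsets of $A$ can be approximated from full, simple, purely infinite subalgebras of $B$ (Theorem \ref{thm:main}).

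The algebra $\T$ is the Toeplitz--Pimsner algebra (\cite{Pimsner}) studied by Kumjian in \cite{Kumjian}, which is also the one used in \cite{GN}. Our contribution is to construct $\Phi$ without classification. What is needed is a partial isometry in $B$ which compresses $A$ \emph{exactly} to a given state. Approximate compressions come from excision (\cite{AAP}), much as in \cite{KP}. They are exact in an ultrapower, and Ozawa combined such isometries in ultrapowers with the universal property of Toeplitz--Pimsner algebras in his work on selflessness (\cite{Ozawa}). To stay inside $B$, we arrange that consecutive approximate compressions are almost orthogonal, and rotate each one onto its predecessor by a unitary which almost commutes with $A$. The idea of multiplying such unitaries together comes from the theorem of Kishimoto, Ozawa and Sakai on pure states (\cite{KOS}).

For unital commutative algebras, an inclusion of real rank zero always has an intermediate algebra of real rank zero (\cite[Theorem 2.1]{GN}). In contrast, the unitaries in Theorem \ref{intro:main} cannot be omitted, even under all the hypotheses of \cite[Theorem 5.5]{GN}.

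\begin{introtheorem}[Theorem \ref{thm:example}]
There is a unital, full, purely infinite inclusion $C([0,1])\subseteq C([0,1],\Oinf)$ with no intermediate $\C$-algebra of real rank zero.
\end{introtheorem}

Nor can fullness be replaced by real rank zero: the examples in \cite[Section 5.1]{Bell} give inclusions of real rank zero into purely infinite algebras with no approximate factorisation. Without fullness, one can still ask when a purely infinite inclusion has real rank zero. The next theorem contains both \cite[Theorem 5.1]{GN} and, for $A=B$, a form of the criterion of Pasnicu and R{\o}rdam (\cite[Theorem 4.2]{PR}). A criterion of the same kind appears in \cite[Proposition 3.2]{Bell}, for codomains having an ideal of real rank zero with simple purely infinite quotient.

\begin{introtheorem}[Corollary \ref{cor:nonfull}]
Let $A\subseteq B$ be a purely infinite inclusion. Suppose that $B$ is purely infinite, or that $A$ is separable and the inclusion is $\Oinf$-stable, or that the ideals of $A$ generate only finitely many ideals of $B$. Then $A\subseteq B$ has real rank zero if and only if, for every ideal $I$ of $A$,
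\begin{enumerate}
\item the ideal $\overline{BIB}$ is generated by projections, and
\item the class in $K_0(B/\overline{BIB})$ of any projection in $A/I$ lifts to $K_0(B)$.
\end{enumerate}
\end{introtheorem}

Section \ref{sect:T} describes the algebra $\T$ and how to map out of it. Theorem \ref{intro:main} is proved in Section \ref{sect:fact}, and the example without an intermediate algebra is built in Section \ref{sect:example}. Section \ref{sect:nonfull} treats inclusions which are not full.

\section{Toeplitz--Pimsner algebras}\label{sect:T}

Ideals are closed and two-sided, and inner products are linear in the second variable. We write $B^\dagger$ for the forced unitisation of $B$, and extend states, representations and $^*$-homomorphisms unitally without changing notation. We put $B_\infty=\ell^\infty(B)/c_0(B)$. For a positive matrix $c$ over $B$, let $\Her(c)$ be the hereditary subalgebra that it generates. Cuntz subequivalence is denoted by $\preceq$, so a nonzero $c$ is properly infinite if $c\oplus c\preceq c$. We use two standard facts about positive matrices $b,c$ over $B$.
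\begin{itemize}
\item[(F1)] If $b\preceq c$ and $f\geq0$ is a continuous function vanishing near $0$, then $f(b)=x^*x$ for some $x$ with $xx^*\in\Her(c)$. In particular, a projection $b\preceq c$ is equivalent to a projection in $\Her(c)$ (\cite[Proposition 2.4]{RorUHF}).
\item[(F2)] If $c$ is properly infinite and the entries of $b$ lie in the ideal generated by those of $c$, then $b\preceq c$ (\cite[Proposition 3.5]{KR}).
\end{itemize}

The first lemma is the scaling element argument of \cite{BC}, in the form used in \cite[Section 2]{PR} and \cite[Theorem 5.1]{GN}.

\begin{lemma}\label{lem:proj}
Let $c\in B_+$ be properly infinite, and suppose that $c\preceq(c-\epsilon)_+$ for some $\epsilon>0$. Then $c$ is Cuntz equivalent to a properly infinite projection in $B$. In particular, if $A\neq0$ and $A\subseteq B$ is full and purely infinite, then $B$ contains a full properly infinite projection.
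\end{lemma}

\begin{proof}
Put $b=(c-\epsilon)_+$, and let $f\colon[0,\infty)\to[0,1]$ be continuous, zero near $0$, and equal to $1$ on $[\epsilon,\infty)$. Since $c\oplus c\preceq b$, (F1) gives $x_1,x_2\in\overline{bB}$ with $x_i^*x_j=\delta_{ij}f(c)$. As $f(c)x_i=x_i$, the element $v=x_1+(1-f(c))^{1/2}$ is an isometry in $1+\Her(c)$ with $v^*x_2=0$. Hence $p=1-vv^*$ is a projection in $\Her(c)$ with $px_2=x_2$, and $c\preceq b\preceq f(c)\preceq p\preceq c$. The last assertion follows from (F2).
\end{proof}

Let $A$ be a nonzero separable $\C$-algebra and fix a faithful state $\phi$ on $A$, with GNS triple $(\sigma_\phi,H_\phi,\xi_\phi)$. Put $H=H_\phi\otimes\ell^2(\mathbb N)$ and $\sigma=\sigma_\phi\otimes1$. Let $\T$ be the Toeplitz--Pimsner algebra of the Hilbert module $H\otimes A$ with left action $\sigma\otimes1$. This is the universal $\C$-algebra generated by $A$ and elements $T(\xi,a)$, bilinear in $\xi\in H$ and $a\in A$, subject to
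\begin{equation}\label{eq:relations}
\begin{gathered}
T(\xi,a)^*T(\eta,b)=\langle\xi,\eta\rangle a^*b,\\
bT(\xi,a)=T(\sigma(b)\xi,a),\qquad T(\xi,a)b=T(\xi,ab).
\end{gathered}
\end{equation}
Its representation on the Fock module is faithful (\cite[Theorem 3.4]{Pimsner}). Tensoring with the faithful representation $\sigma$, we may therefore regard $\T$ as acting faithfully on
\[
K=\bigoplus_{n\geq1}H^{\otimes n}.
\]
Here $A$ acts by $\sigma$ on the first tensor factor and $T(\xi,a)=s_\xi a$, where $s_\zeta$ denotes the creation operator $\eta\mapsto\zeta\otimes\eta$. An approximate unit of $A$ is one for $\T$. Hence $s_\zeta\T\subseteq\T$ for all $\zeta$ in the linear span $K_0\subseteq K$ of the elementary tensors.

For unital $A$, simplicity and pure infiniteness of $\T$ are due to Kumjian (\cite{Kumjian}). We include an argument which needs no unit.

\begin{prop}\label{prop:T}
The $\C$-algebra $\T$ is separable, simple and purely infinite, and so has real rank zero. The inclusion $A\subseteq\T$ is a $\KK$-equivalence. If $A$ is exact, respectively nuclear, then so is $\T$.
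\end{prop}

\begin{proof}
Separability is clear, and the last two assertions are \cite[Theorem 4.4]{Pimsner} and \cite[Theorems 7.1 and 7.2]{Katsura}.

Let $V$ be the isometry of $H$ given by the unilateral shift on $\ell^2(\mathbb N)$. It commutes with $\sigma(A)$, and $V^n\to0$ weakly. For $\zeta\in K_0$, let $\zeta^{(n)}$ be obtained by applying $V^n$ to the last tensor factor in each summand. For $\zeta,\eta\in K_0$, we have the norm limits
\begin{equation}\label{eq:limits}
s_{\zeta^{(n)}}^*s_{\eta^{(n)}}\to\langle\zeta,\eta\rangle1
\qquad\text{and}\qquad
xs_{\zeta^{(n)}}-s_{(x\zeta)^{(n)}}\to0,
\end{equation}
where $x$ is any element of the $^*$-algebra generated by $A$ and the $s_\xi$, $\xi\in H$. Indeed, the first is an equality for elementary tensors of the same length. For different lengths, the product contains an inner product of $V^n\xi$ with a fixed vector, for some $\xi\in H$. It suffices to check the second limit on generators, since these preserve $K_0$. There the difference is zero, except when $x=s_\xi^*$ and $\zeta$ has length one, in which case it is $\langle\xi,V^n\zeta\rangle1$.

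By \eqref{eq:limits} and density, $s_{\zeta^{(n)}}^*xs_{\zeta^{(n)}}\to\langle\zeta,x\zeta\rangle1$ for all $x\in\T$. Given nonzero $x,y\in\T_+$, choose $\zeta\in K_0$ with $\langle\zeta,x\zeta\rangle=1$. Then $z_n=s_{\zeta^{(n)}}y^{1/2}$ lies in $\T$ and $z_n^*xz_n\to y$. So any two nonzero positive elements of $\T$ are Cuntz equivalent. Since $\T\not\cong\mathbb C$, it is simple and purely infinite. It has real rank zero by \cite{Zhang}.
\end{proof}

A single element of the codomain is enough to extend a map from $A$ to $\T$.

\begin{lemma}\label{lem:extend}
Let $\theta\colon A\to B$ be a $^*$-homomorphism and let $p\in B$ be a full properly infinite projection. Suppose that $v\in B$ satisfies $v^*\theta(a)v=\phi(a)p$ for all $a\in A^\dagger$. Then $\theta$ extends to a $^*$-homomorphism $\T\to B$.
\end{lemma}

\begin{proof}
Choose $r_1,r_2,\ldots\in pBp$ with $r_i^*r_j=\delta_{ij}p$, and let $(\beta_i)$ be the standard basis of $\ell^2(\mathbb N)$. By hypothesis, $\sigma_\phi(a)\xi_\phi\otimes\beta_i\mapsto\theta(a)vr_i$ extends to a linear map $S\colon H\to Bp$ with
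\[
S(\xi)^*S(\eta)=\langle\xi,\eta\rangle p,\qquad\theta(a)S(\xi)=S(\sigma(a)\xi).
\]

Let $h$ be the image under $\theta$ of a strictly positive contraction in $A$. Then $h$ is the norm-convergent sum of the elements $h_j=(h-2^{-j})_+-(h-2^{-j+1})_+$, $j\geq1$. By (F2) and (F1), there are $y_j\in pB$ with $y_j^*y_j=h_j$. As the $r_j$ have orthogonal ranges, $y=\sum_jr_jy_j$ converges in $pB$, and $y^*y=h$. Hence $h^{1/2}b\mapsto yb$ extends to a right $B$-module map $Z\colon\overline{hB}\to pB$ with $Z(b)^*Z(b')=b^*b'$. We have $\theta(A)\subseteq\overline{hB}$, and the elements $S(\xi)Z(\theta(a))$ satisfy the relations \eqref{eq:relations} over $\theta$. The universal property gives the extension.
\end{proof}

\section{Factorisation of full inclusions}\label{sect:fact}

Up to and including Theorem \ref{thm:compress}, $A\subseteq B$ is a full purely infinite inclusion with $A$ nonzero and separable, $p\in B$ is a full properly infinite projection (Lemma \ref{lem:proj}), and $\phi$ is any state on $A$. Let $\Omega$ contain exactly one pure state of $A$ from each unitary equivalence class. We begin with a version of excision in which all the excising elements are orthogonal.

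\begin{lemma}\label{lem:pure}
There are elements $w_{\omega,i}\in B$, for $\omega\in\Omega$ and $i\in\mathbb N$, such that for all $\omega,\omega'\in\Omega$ and $a\in A^\dagger$,
\[
\|w_{\omega,i}^*aw_{\omega',j}-\delta_{\omega\omega'}\delta_{ij}\omega(a)p\|\to0\quad\text{as }\min(i,j)\to\infty.
\]
\end{lemma}

\begin{proof}
Fix $\omega\in\Omega$ and put $L_\omega=\{x\in A^\dagger:\omega(x^*x)=0\}$. Let $g$ be a strictly positive element of $L_\omega\cap L_\omega^*$, so that $L_\omega=\overline{A^\dagger g}$. By Kadison's transitivity theorem, there is $c\in A$ with $1-c\in L_\omega$. Hence $g\notin A$, so the image $\lambda$ of $g$ in $A^\dagger/A=\mathbb C$ is strictly positive. Note that $f(g)\in A$ whenever $f(\lambda)=0$. Also, $0$ lies in the spectrum of $g$, because $\omega(g)=0$.

We claim that there are $w_{\omega,i}\in B$ with
\begin{equation}\label{eq:w}
w_{\omega,i}^*w_{\omega,j}=\delta_{ij}p\qquad\text{and}\qquad gw_{\omega,i}\to0.
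\end{equation}
If $0$ is isolated in the spectrum of $g$, the corresponding spectral projection $q$ is a nonzero element of $A$. By (F2) and (F1), there is $w\in qB$ with $w^*w=p$. We put $w_{\omega,i}=wr_i$, where $r_i\in pBp$ and $r_i^*r_j=\delta_{ij}p$. Otherwise, choose continuous functions $f_i\geq0$ with pairwise disjoint supports, such that $f_i$ is supported in $(0,\lambda/i)$ and $f_i(g)\neq0$. Then $f_i(g)\in A$, so there is $w_{\omega,i}\in\overline{f_i(g)B}$ with $w_{\omega,i}^*w_{\omega,i}=p$. In both cases \eqref{eq:w} holds.

It follows that $xw_{\omega,i}\to0$ for every $x\in L_\omega$. Consequently, $w_{\omega,i}^*xw_{\omega',j}\to0$ as $\min(i,j)\to\infty$, for every $x\in L_\omega^*+L_{\omega'}$. If $\omega=\omega'$, this applies to $x=a-\omega(a)1$, since the kernel of the pure state $\omega$ is $L_\omega^*+L_\omega$ (\cite[Proposition 3.13.6]{Pedersen}). If $\omega\neq\omega'$, the transitivity theorem for inequivalent irreducible representations gives a self-adjoint $d\in A$ such that $\sigma_\omega(d)\xi_\omega=0$ and $\sigma_{\omega'}(d)$ fixes $\sigma_{\omega'}(a)\xi_{\omega'}$. Then $a=da+(1-d)a\in L_\omega^*+L_{\omega'}$, so we may take $x=a$.
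\end{proof}

For a finite set $G\subseteq A^\dagger$ and $\gamma>0$, call $(v_1,v_2)\in B\times B$ a \emph{$(G,\gamma)$-pair} if
\[
\|v_k^*av_l-\delta_{kl}\phi(a)p\|<\gamma\qquad(a\in G,\ k,l\in\{1,2\}).
\]

\begin{lemma}\label{lem:chain}
Let $G_n\subseteq A^\dagger$ be finite and $\gamma_n>0$, for $n\geq1$. There is a sequence $(v_n)$ in $B$ such that $(v_n,v_{n+1})$ is a $(G_n,\gamma_n)$-pair for every $n$.
\end{lemma}

\begin{proof}
We may assume that $(G_n)$ increases and $(\gamma_n)$ decreases. Convex combinations of pure states are weak$^*$-dense in the states of $A$, and every pure state has the form $\omega(c^*\,\cdot\,c)$ with $\omega\in\Omega$ and $c\in A$. So there are states
\[
\psi_n=\sum_{m=1}^{M_n}\omega_{n,m}(c_{n,m}^*\,\cdot\,c_{n,m}),\qquad\omega_{n,m}\in\Omega,\ c_{n,m}\in A,
\]
with $|\psi_n(a)-\phi(a)|<\gamma_n/2$ for $a\in G_n$. For indices $i(n,m)$ still to be chosen, put
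\[
v_n=\sum_{m=1}^{M_n}c_{n,m}w_{\omega_{n,m},i(n,m)}.
\]
Fix $n$ and apply Lemma \ref{lem:pure} to the finitely many elements $c_{k,m}^*ac_{l,m'}$ with $a\in G_n$ and $k,l\in\{n,n+1\}$. We obtain $N_n$ such that
\[
\|v_k^*av_l-\delta_{kl}\psi_k(a)p\|<\gamma_n/2\qquad(a\in G_n,\ k,l\in\{n,n+1\}),
\]
provided that the indices occurring in $v_n$ and $v_{n+1}$ are distinct and at least $N_n$. It remains to choose all the $i(n,m)$ distinct, with $i(n,m)\geq\max(N_1,\ldots,N_n)$.
\end{proof}

The two members of a pair can be exchanged almost centrally. We use a quasicentral approximate unit of the compact operators, which exists for any representation. This is why no approximation property of $A$ is required.

\begin{lemma}\label{lem:rotate}
For every finite $F\subseteq A$ and $\epsilon>0$, there are a finite $G\subseteq A^\dagger$ and $\gamma>0$ with the following property. For any $(G,\gamma)$-pair $(v_1,v_2)$, there is $z\in B$ with $z^*=-z$ such that
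\[
\|\exp(z)v_2-v_1\|<\epsilon\qquad\text{and}\qquad\|[z,a]\|<\epsilon\quad(a\in F).
\]
\end{lemma}

\begin{proof}
Suppose that this fails for some $F$ and $\epsilon$. Take increasing finite sets $G_n\ni1$ with dense union in $A^\dagger$, and for each $n$ a $(G_n,1/n)$-pair admitting no such $z$. These pairs are bounded, so they define $v_1,v_2\in B_\infty$ with
\[
v_k^*av_l=\delta_{kl}\phi(a)p\qquad(a\in A^\dagger).
\]
Put $\rho=\sigma_\phi\oplus\sigma_\phi$. The assignment $(\sigma_\phi(a_1)\xi_\phi,\sigma_\phi(a_2)\xi_\phi)\mapsto a_1v_1+a_2v_2$, for $a_1,a_2\in A^\dagger$, extends to a linear map $S\colon H_\phi\oplus H_\phi\to B_\infty p$ with $S(\xi)^*S(\eta)=\langle\xi,\eta\rangle p$ and $aS(\xi)=S(\rho(a)\xi)$. Sending the rank one operator $\xi\langle\eta,\cdot\rangle$ to $S(\xi)S(\eta)^*$ therefore defines a $^*$-homomorphism $\Lambda\colon\mathcal K(H_\phi\oplus H_\phi)\to B_\infty$, and
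\[
\Lambda(x)S(\xi)=S(x\xi),\qquad[\Lambda(x),a]=\Lambda([x,\rho(a)]).
\]

By \cite{Arveson}, there are compact positive contractions $d_m$ on $H_\phi$ which converge strongly to $1$ and satisfy $\|[d_m,\sigma_\phi(a)]\|\to0$ for all $a\in A$. Put
\[
z_m=\frac\pi2\,\Lambda\begin{pmatrix}0&d_m\\-d_m&0\end{pmatrix}.
\]
Then $z_m^*=-z_m$ and $\|[z_m,a]\|\to0$ for $a\in A$. Since $v_2=S(0,\xi_\phi)$, we also have
\[
\exp(z_m)v_2=S\big(\sin(\tfrac\pi2d_m)\xi_\phi,\cos(\tfrac\pi2d_m)\xi_\phi\big)\to S(\xi_\phi,0)=v_1.
\]
Thus some $z_m$ satisfies the required strict inequalities in $B_\infty$. Represent it by a bounded sequence of skew-adjoint elements of $B$. For large $n$, the $n$-th term satisfies the inequalities for the $n$-th pair, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:compress}
There are a norm-continuous path of unitaries $(u_t)_{t\geq1}$ in $B^\dagger$ with $u_1=1$, and an element $v\in B$, such that $\theta(a)=\lim_{t\to\infty}u_tau_t^*$ exists and $v^*\theta(a)v=\phi(a)p$ for all $a\in A^\dagger$.
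\end{theorem}

\begin{proof}
Let $(F_n)$ be increasing finite sets with dense union in $A$. Apply Lemma \ref{lem:rotate} to $(F_n,2^{-n})$ to obtain $(G_n,\gamma_n)$, and then take $(v_n)$ from Lemma \ref{lem:chain}. There are skew-adjoint $z_n\in B$ with
\[
\|\exp(z_n)v_{n+1}-v_n\|<2^{-n},\qquad\|[z_n,a]\|<2^{-n}\quad(a\in F_n).
\]
Define $u_1=1$ and $u_{n+s}=u_n\exp(sz_n)$ for $s\in[0,1]$. For $a\in F_n$ and $s\in[0,1]$,
\[
\|u_{n+s}au_{n+s}^*-u_nau_n^*\|\leq\|[z_n,a]\|<2^{-n}.
\]
Hence $u_tau_t^*$ converges for $a\in\bigcup_nF_n$, and so for all $a\in A^\dagger$. Moreover, $\|u_{n+1}v_{n+1}-u_nv_n\|<2^{-n}$, so $v=\lim_nu_nv_n$ exists in $B$. We may assume that $\gamma_n\to0$ and that the $G_n$ increase and have dense union. Then
\[
v^*\theta(a)v=\lim_n(u_nv_n)^*(u_nau_n^*)(u_nv_n)=\lim_nv_n^*av_n=\phi(a)p.\qedhere
\]
\end{proof}

We can now prove the main theorem. For separable $A$, the algebra $\T\supseteq A$ is the one from Section \ref{sect:T}.

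\begin{theorem}\label{thm:main}
For an inclusion of $\C$-algebras $A\subseteq B$ with $A\neq0$, the following are equivalent:
\begin{enumerate}
\item the inclusion is full and purely infinite;
\item for any finite $F\subseteq A$ and $\epsilon>0$, there is a simple purely infinite $\C$-subalgebra $C\subseteq B$, generating $B$ as an ideal, with $\operatorname{dist}(a,C)<\epsilon$ for all $a\in F$.
\end{enumerate}
If $A$ is separable, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item there are an embedding $\Phi\colon\T\to B$, whose image generates $B$ as an ideal, and a norm-continuous path of unitaries $(u_t)_{t\geq1}$ in $B^\dagger$, with $u_1=1$, such that $u_tau_t^*\to\Phi(a)$ for all $a\in A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $A$ is separable and (i) holds. Apply Theorem \ref{thm:compress} to the faithful state defining $\T$. By Lemma \ref{lem:extend}, the resulting $^*$-homomorphism $\theta$ extends to $\Phi\colon\T\to B$. As $\T$ is simple and $\theta$ is isometric, $\Phi$ is injective. The ideal generated by its image contains $p$, since $v^*\theta(a)v=\phi(a)p$, and so equals $B$. This proves (iii).

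If (iii) holds, then $C=u_t^*\Phi(\T)u_t$ is as in (ii) for large $t$. Condition (i) passes to subalgebras of $A$, and each finite set lies in a nonzero separable subalgebra. Hence (i) implies (ii) for arbitrary $A$.

Finally, assume (ii). Let $a\in A_+$ have norm one and let $0<\epsilon<1/2$. Approximating $a^{1/2}$, we find $C$ as in (ii) and $c\in C_+$ with $\|a-c\|<\epsilon$. Then $(c-\epsilon)_+\neq0$, so
\[
(a-\epsilon)_+\oplus(a-\epsilon)_+\preceq c\oplus c\preceq(c-\epsilon)_+\preceq a.
\]
As $c$ is full in $B$, so is $a$. Letting $\epsilon\to0$ shows that $a$ is properly infinite.
\end{proof}

If $1_B\in A$, then $\T$ and $\Phi$ are unital, and the $u_t$ can be replaced by the unitaries $u_t1_B$ of $B$. The theorem also rules out the phenomena of \cite{Bell} for full inclusions into a large class of codomains.

\begin{cor}
Let $A\subseteq B$ be a full inclusion with $A$ nonzero and separable. Suppose that all full projections in $B$ are properly infinite. Then the following are equivalent:
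\begin{enumerate}
\item $A\subseteq B$ has real rank zero;
\item $M_n(A)\subseteq M_n(B)$ has real rank zero for all $n$;
\item the inclusion is approximately unitarily equivalent to a map factoring through a $\C$-algebra of real rank zero.
\end{enumerate}
\end{cor}

\begin{proof}
Real rank zero of algebras passes to matrices (\cite{BP}), so (iii) implies (ii) by \cite[Lemma 1.11]{GN}. Clearly (ii) implies (i). Assume (i), and let $a\in A_+$ and $0<\epsilon<\|a\|$. There is a projection $q\in\Her(a)$ with $\|a-qaq\|<\epsilon$, so $(a-\epsilon)_+\preceq q\preceq a$. Then $q$ is full, hence properly infinite, and $(a-\epsilon)_+\oplus(a-\epsilon)_+\preceq a$. So the inclusion is purely infinite, and Theorem \ref{thm:main} gives (iii).
\end{proof}

\begin{remark}
If $A$ is nuclear, then $\T$ is a Kirchberg algebra. In \cite[Theorem 5.5]{GN}, a factorisation through a Kirchberg algebra is also obtained when $A$ is only $\KK$-equivalent to a nuclear algebra. That conclusion forces the inclusion to be nuclear, so it has no counterpart in our generality.
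\end{remark}

\section{Intermediate subalgebras}\label{sect:example}

We now show that the inclusion itself need not factor. The example joins two copies of $C([0,1])$ in $\Oinf$ by a path. A certain sequence of unitaries is asymptotically central at one end, while at the other end it asymptotically commutes only with $C([0,1])$.

\begin{theorem}\label{thm:example}
Let $B=C([0,1],\Oinf)$. There is a unital, full, purely infinite inclusion $A\subseteq B$ with $A\cong C([0,1])$ such that, if $A\subseteq D\subseteq B$ and the inclusion $D\subseteq B$ has real rank zero, then $D=A$. In particular, no intermediate $\C$-algebra has real rank zero.
\end{theorem}

\begin{proof}
Let $\T$ be the algebra associated with $C([0,1])$ and Lebesgue measure, and let $h_1\in C([0,1])\subseteq\T$ be the identity function. By Proposition \ref{prop:T}, $\T$ is a unital Kirchberg algebra and $\mathbb C1\subseteq\T$ is a $\KK$-equivalence. The Kirchberg--Phillips theorem (\cite[Theorem 4.2.4]{Phillips}) allows us to identify $\T$ with $\Oinf$ and with $\bigotimes_{k\geq1}\Oinf$. Let $q_k\neq0,1$ be a projection in the $k$-th tensor factor, and put
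\[
h_0=\sum_{k\geq1}2^{-k}q_k.
\]
The spectrum of $h_0$ is $[0,1]$. Theorem \ref{thm:main}, applied to $\C(1,h_0)\subseteq\T$, gives a unital endomorphism $\Phi$ of $\T$ and a path of unitaries starting at $1$ with $u_th_0u_t^*\to\Phi(h_1)$. Every unital endomorphism of $\Oinf$ is asymptotically implemented by a path of unitaries starting at $1$ (\cite[Theorem 2.2]{DW}), so $\Phi(h_1)$ is reached from $h_1$ in the same way. Concatenating and reparametrising, we obtain a positive $b\in B$ such that $b(0)=h_0$, $b(1)=h_1$, and every $b(t)$ has spectrum $[0,1]$.

Put $A=\C(1,b)$. A nonzero element of $A$ is nonzero at every $t$, so it is full in $B$. The inclusion is purely infinite since $B\cong B\otimes\Oinf$ is purely infinite (\cite[Proposition 4.5]{KR}).

Let $A\subseteq D\subseteq B$, with $D\subseteq B$ of real rank zero. Self-adjoint elements of $D$ are limits of self-adjoint elements of $B$ with finite spectrum (\cite[Theorem 1.6]{GN}), and a nonzero projection in $B$ is nonzero at every $t$. Therefore
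\begin{equation}\label{eq:norm}
\|x(0)\|=\|x(1)\|=\|x\|\qquad(x\in D).
\end{equation}
Consider the unitaries $z_n=\exp(2\pi i2^nb)\in A$. The element
\[
z_n(0)=\exp\Big(2\pi i\sum_{k>n}2^{n-k}q_k\Big)
\]
commutes with the first $n$ tensor factors. Fix $x\in D$ and write $y_n=z_n(1)$. Applying \eqref{eq:norm} to $[x,z_n]$, we get $y_n^*x(1)y_n\to x(1)$ in norm.

Now let $\T$ act on the space $K$ of Section \ref{sect:T}. By the Riemann--Lebesgue lemma, $\sigma(y_n)\to0$ weakly on $H$. Hence $s_\xi^*y_n\to0$ strongly on $K$ for every $\xi\in H$. Given $\epsilon>0$, the relations \eqref{eq:relations} provide $f\in C([0,1])$ and a finite sum $x'$ of elements of the form $s_\xi c$ or $cs_\xi^*$, with $c\in\T$, such that
\[
\|x(1)-f(h_1)-x'\|<\epsilon.
\]
We have $y_n^*x'y_n\to0$ weakly, and $y_n$ commutes with $f(h_1)$. Conjugating by $y_n$ and passing to the weak limit gives $\|x(1)-f(h_1)\|\leq\epsilon$. By \eqref{eq:norm}, $\|x-f(b)\|\leq\epsilon$. Thus $x\in A$.
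\end{proof}

\section{Inclusions which are not full}\label{sect:nonfull}

For an inclusion $A\subseteq B$, consider the following conditions.
\begin{itemize}
\item[(P)] For each ideal $I$ of $A$, the ideal $\overline{BIB}$ is generated by projections.
\item[(K)] For each ideal $I$ of $A$ and each projection in $A/I$, the class of its image in $K_0(B/\overline{BIB})$ lifts to $K_0(B)$.
\end{itemize}
For separable $A$, the inclusion is \emph{$\Oinf$-stable} if there are $s_1,s_2,\ldots\in B_\infty\cap A'$ with $s_i^*s_ja=\delta_{ij}a$ for all $a\in A$ (see \cite{Gabe}). Such an inclusion is purely infinite.

\begin{theorem}\label{thm:nonfull}
Every inclusion of real rank zero satisfies \textup{(P)} and \textup{(K)}. Conversely, a purely infinite inclusion $A\subseteq B$ satisfying \textup{(P)} and \textup{(K)} has real rank zero in each of the following cases:
\begin{itemize}
\item[(a)] the projections in \textup{(P)} can be chosen properly infinite;
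\item[(b)] $A$ is separable and the inclusion is $\Oinf$-stable.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $A\subseteq B$ has real rank zero. Then (P) is clear, and (K) is essentially in \cite[Section 3]{GN}. Indeed, lift a projection in $A/I$ to $a\in A_+$, and choose a projection $p\in\Her(a)$ with $\|pa-a\|<1$. Modulo $\overline{BIB}$, $p$ is a subprojection of $a$ at distance less than one from it, so the two agree.

For the converse, let $a\in A_+$. We will find a projection $p\in\Her(a)$ with $p(a-7)_+=(a-7)_+$. Applied to the positive multiples of $a$, this gives an approximate unit of projections for $\Her(a)$. For $0\leq s<t$, put
\[
a_{s,t}=\big((a-s)(t-a)\big)_+\in A,
\]
and let $J_{s,t}$ be the ideal of $B$ generated by $a_{s,t}$. Put $h=\min((a-3)_+,1)$ and $g=h-h^2=a_{3,4}$. If $g=0$, take $p=h$. So assume that $g\neq0$.

\smallskip\noindent\emph{Step 1. There are a projection $q\in M_m(J_{3,4})$, for some $m$, and a projection $P\in(h\oplus0_m)+\Her(g\oplus q)$.}

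The algebra $D=\Her(g)$ is an ideal in $R=\C(D,h,1)\subseteq B^\dagger$, and $h+D$ is a projection. By (K), applied to the ideal of $A$ generated by $g$, the class of $\exp(2\pi ih)$ vanishes in $K_1(J_{3,4})$. As $D$ is full and hereditary in $J_{3,4}$, it vanishes in $K_1(D)$, so $[h+D]_0$ lifts to $K_0(R)$. Hence, for large $n$, the image of $X=h\oplus1_n\oplus0_n$ in $M_{2n+1}(R/D)$ is conjugate to a liftable projection by a unitary homotopic to $1$. Such unitaries lift, so $X+k$ is a projection for some $k\in M_{2n+1}(D)$.

The algebras $D_\eta=\Her\big(g\oplus(g-\eta)_+^{\oplus2n}\big)$ increase, as $\eta\to0$, to a dense subalgebra of $M_{2n+1}(D)$. They satisfy $XD_\eta\subseteq D_\eta$ and $X-X^2\in D_\eta$. After approximating $k$ and applying functional calculus, we may thus assume that $k\in D_\eta$ for some $\eta>0$.

By (P), there is a projection $q_0$ in a matrix algebra over $J_{3,4}$ with $(g-\eta/2)_+\preceq q_0$. By (F1), there is a column $x$ over $B$ with $x^*x=(g-\eta)_+$ and $q_0x=x$. Let $x=y|x|$ be its polar decomposition over $B^{**}$, and put
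\[
q=q_0^{\oplus2n},\qquad Y=1\oplus y^{\oplus2n},\qquad X'=h\oplus q_0^{\oplus n}\oplus0.
\]
Then $Y(\cdot)Y^*$ is a $^*$-homomorphism $D_\eta\to\Her(g\oplus q)$. We have $X'Y=YX$ and $X'-X'^2=Y(X-X^2)Y^*$. So $P=X'+YkY^*$ is self-adjoint and
\[
P^2-P=Y\big((X+k)^2-(X+k)\big)Y^*=0.
\]
Since $X'-(h\oplus0_m)\in\Her(g\oplus q)$, Step 1 follows.

\smallskip\noindent\emph{Step 2. There are pairwise orthogonal projections $e\in\Her(a_{0,7})$, $r_0\in\Her(a_{0,3})$ and $r_1\in\Her(a_{4,7})$ with $e\oplus q\preceq e+r_0+r_1$.}

In case (a), the entries of $q$ lie in the ideal generated by finitely many properly infinite projections in $J_{3,4}$. Their direct sum $e'$ is properly infinite, so $e'\oplus q\preceq e'\preceq a_{0,7}$ by (F2). Take $e\in\Her(a_{0,7})$ equivalent to $e'$, and $r_0=r_1=0$.

In case (b), note that $a_{2,5}\preceq(a_{1,6}-1)_+$. So (P) gives a projection $e'$ over $J_{1,6}$ with $a_{2,5}\preceq e'$. The projection $e'\oplus q$ has entries in $J_{1,6}\subseteq J_{0,3}+J_{2,5}+J_{4,7}$. By (P) again, there are $N\in\mathbb N$ and projections $r_0'$ over $J_{0,3}$ and $r_1'$ over $J_{4,7}$ such that
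\[
e'\oplus q\preceq a_{2,5}^{\oplus N}\oplus r_0'\oplus r_1'\preceq e'\oplus r_0'\oplus r_1'.
\]
The second relation holds because $a_{2,5}$ is properly infinite. By (F2) and (F1), we may assume that $e'\in\Her(a_{0,7})$, $r_0'\in\Her(a_{0,3})$ and $r_1'\in\Her(a_{4,7})$.

It remains to make these projections orthogonal. Let $s_1,s_2,s_3$ be as in the definition of $\Oinf$-stability. Then $s_1e'$, $s_2r_0'$ and $s_3r_1'$ are partial isometries in $B_\infty$ with orthogonal ranges and with initial projections $e'$, $r_0'$ and $r_1'$. As the $s_i$ commute with $A$, they are represented by sequences in $\Her(a_{0,7})$, $\Her(a_{0,3})$ and $\Her(a_{4,7})$, respectively. Let $x_1,x_2,x_3$ be the terms of these sequences at a sufficiently large index. The polar decompositions of $x_2r_0'$ and $x_3r_1'$ give projections $r_0\sim r_0'$ in $\Her(a_{0,3})$ and $r_1\sim r_1'$ in $\Her(a_{4,7})$. These are orthogonal, and $(r_0+r_1)x_1$ is as small as we wish. The polar decomposition of $(1-r_0-r_1)x_1e'$ then gives $e\sim e'$ in $\Her(a_{0,7})$, orthogonal to both.

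\smallskip\noindent\emph{Step 3. Construction of $p$.}

Put $r=r_0+r_1$. By Step 2, there is a row $v\in M_{1,1+m}(B)$ with $v^*v=e\oplus q$ and $vv^*\leq e+r$. Then
\[
w=v+(1-e-r,0,\ldots,0)\in M_{1,1+m}(B^\dagger)
\]
satisfies $w^*w=(1-r)\oplus q$. Since $gr=0$, $hr_0=0$ and $hr_1=r_1$, we have $P(r_0\oplus0)=0$ and $P(r_1\oplus0)=r_1\oplus0$. Also $P\leq1\oplus q$. Hence $P_0=P-(r_1\oplus0)$ is a projection under $w^*w$, and
\[
p=wP_0w^*
\]
is a projection in $B$. The entries of $v$ and of the first row of $P_0$ lie in $\overline{aB}$, as do $e$ and $r$. So the entries of $wP_0$ lie in $\overline{aB}$, and $p=(wP_0)(wP_0)^*\in\Her(a)$.

Finally, $b=(a-7)_+$ is orthogonal to $e$, $r$ and $g$, and $hb=b$. Let $\hat b$ be the column with entries $b,0,\ldots,0$. Then $w^*b=\hat b$, $P_0\hat b=\hat b$ and $w\hat b=b$. Therefore $pb=b$.
\end{proof}

\begin{cor}\label{cor:nonfull}
Let $A\subseteq B$ be a purely infinite inclusion. If $B$ is purely infinite, or if $A$ is separable and the inclusion is $\Oinf$-stable, then $A\subseteq B$ has real rank zero if and only if \textup{(P)} and \textup{(K)} hold. If the ideals of $A$ generate only finitely many ideals of $B$, then \textup{(P)} is automatic, and $A\subseteq B$ has real rank zero if and only if \textup{(K)} holds.
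\end{cor}

\begin{proof}
Nonzero projections in a purely infinite algebra are properly infinite, so the first assertion follows from Theorem \ref{thm:nonfull}. For the second, let $a\in A_+$ be nonzero. For small $\epsilon>0$, the elements $a$ and $(a-\epsilon)_+$ generate the same ideal of $B$, so $a\preceq(a-\epsilon)_+$ by (F2). By Lemma \ref{lem:proj}, this ideal is generated by a properly infinite projection. Hence (P) holds and we are in case (a).
\end{proof}

For a full inclusion, (K) holds trivially, and we recover the real rank zero conclusion of \cite[Theorem 5.1]{GN}. The alternatives (a) and (b) were used only in Step 2, and we do not know whether they can be avoided.

\begin{question}
Does every purely infinite inclusion satisfying (P) and (K) have real rank zero?
\end{question}

\end{document}
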